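# A short proof that bounded solutions of a complex Monge–Ampère equation on Hermitian manifolds are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the regularity theorem of Székelyhidi–Tosatti, Nie and Kołodziej–Nguyen. We construct an order-preserving operator $T$ on smooth functions with two properties. It preserves the class of sequences that decrease to the weak solution, and $T^3$ turns a $C^0$ bound into a $C^{2,\alpha}$ bound. The proof uses no flow, no stability theorem and no regularization theorem for quasi-plurisubharmonic functions. It contains one second-order computation, in which the torsion is removed by a single Cauchy–Schwarz inequality.

## 1. Introduction

Let $(M,\omega)$ be a compact Hermitian manifold of dimension $n$. Write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\omega_u=\omega+dd^cu$. A function $u$ is *$\omega$-psh* if it is locally the sum of a plurisubharmonic (psh) function and a smooth function, and $\omega_u\ge0$.

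**Theorem.** *Let $F:\mathbb R\times M\to\mathbb R$ be smooth. Let $\phi$ be a bounded $\omega$-psh function satisfying*
$$\omega_\phi^n=e^{-F(\phi,z)}\omega^n \tag{1}$$
*in the sense of Bedford–Taylor. Then $\phi$ is smooth.*

### Earlier proofs

Székelyhidi and Tosatti [ST] proved the theorem for Kähler $\omega$ by running a parabolic flow. Nie [Nie, Theorem 1.1] extended it to Hermitian metrics satisfying
$$\int_M\omega_u^n=\int_M\omega^n\quad\text{for all bounded $\omega$-psh }u. \tag{N}$$
Her proof establishes gradient, second-order, third-order and Ricci estimates along the flow. It also uses the continuity of weak solutions [DK], the Hermitian Calabi–Yau theorem [TW] and Kołodziej's stability theorem. Kołodziej and Nguyen [KN] removed (N) by proving a stability theorem for all Hermitian metrics.

The simplest earlier proof that I know is the elliptic one of Badiane, Lu and Zeriahi [BLZ]. Their scheme has four steps.

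1. Demailly's regularization theorem gives smooth $\omega$-psh functions $v_j\downarrow\phi$.
2. The solutions of $\omega_{u_j}^n=e^{u_j-v_j-F(v_j,z)}\omega^n$ satisfy a uniform Laplacian estimate. The Hermitian case is treated separately from the Kähler case.
3. The domination principle, quoted from global pluripotential theory, identifies $\lim u_j$ with $\phi$.
4. The explicit formula for Demailly's regularization is then used to bound $\Delta v_j$, so that the Evans–Krylov estimate applies.

They also treat degenerate equations, which we do not consider.

### What is new

The theorem is known, and the contribution is its proof. We do not assume (N). We keep the auxiliary equation of [BLZ], with a large parameter inserted, and simplify the argument in three ways.

- **Iteration replaces regularization.** The parameter makes the solution operator $T$ order-preserving. We can therefore start from *any* smooth $w_j\downarrow\phi$, and such a sequence exists simply because $\phi$ is upper semicontinuous. Then $Tw_j$ is $\omega$-psh, $T^2w_j$ has bounded Laplacian, and $T^3w_j$ is bounded in $C^{2,\alpha}$. All three sequences decrease to $\phi$. Both uses of Demailly's construction disappear.

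- **The torsion costs one inequality.** We use $\log(1+\lambda_{\max})$ in the test function, where $\lambda_{\max}$ is the largest eigenvalue of $\omega_u$. The added $1$ absorbs the torsion; see (4). We need neither the Guan–Li coordinates nor the first-order condition at the maximum point, both of which enter the usual argument (compare [Nie, Proposition 3.2]). The Hermitian computation becomes as short as the Kähler one.

- **Only local pluripotential theory is used.** The uniqueness statement that identifies the limit is proved directly from the comparison principle in a ball of $\mathbb C^n$. The existence of $T$ also follows from our estimate. No global theorem on Monge–Ampère equations is assumed.

Several ideas are borrowed. The second-order estimate follows the method of Aubin and Yau, with the largest eigenvalue as in [HMW]. Absorbing a bad Hessian term by a quasi-psh barrier is due to Păun [P] (see also [BBEGZ]), and a convex function of $v$ is the barrier in [BLZ]. Inserting a large parameter to gain monotonicity is classical in the method of sub- and supersolutions. The operator $T$ is a discrete version of the flow in [ST], in the spirit of the Ricci iteration [R].

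## 2. Standard tools

Wedge products of currents $\alpha+dd^cu$, with $\alpha$ a smooth real $(1,1)$-form and $u$ bounded and psh, are defined locally by expanding into Bedford–Taylor products [BT, DK]. This defines $\omega_u^n$ for bounded $\omega$-psh $u$. The products are multilinear. A product of positive factors is positive, as one sees by mollifying the potentials.

We use the following four facts, all of which are local in nature.

**(A) Monotone convergence** [BT, Theorem 2.1]. If bounded $\omega$-psh functions $u_j$ decrease to a bounded function $u$, then $u$ is $\omega$-psh and $\omega_{u_j}^n\to\omega_u^n$ weakly.

**(B) Comparison in a ball** [BT, Theorem 4.1]. If $U,V$ are bounded psh functions on a ball $D\subset\mathbb C^n$ and $\{U<V\}\Subset D$, then
$$\int_{\{U<V\}}(dd^cV)^n\le\int_{\{U<V\}}(dd^cU)^n .$$

**(C) The Evans–Krylov estimate**, in the form of [TWWY, Theorem 1.1]. Suppose that $u$ is smooth, $\omega_u^n=e^f\omega^n$, and
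$$|u|\le K,\qquad 0<\omega_u\le K\omega,\qquad \|f\|_{C^1}\le K.$$
Then $\|u\|_{C^{2,\alpha}}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $(M,\omega)$ and $K$.

**(D) Linear elliptic theory** [GT]. Bounds on $|u|$ and $|\operatorname{tr}_\omega dd^cu|$ give a bound on $\|u\|_{C^1}$. By the Schauder estimates, a $C^{2,\alpha}$ solution of an equation of the form (1) with $\omega_\phi>0$ is smooth.

Fact (C) concerns smooth solutions of an equation already known to be uniformly elliptic. The work lies in reaching that situation.

## 3. The second-order estimate

**Lemma 1.** *Let $\kappa>0$ and $G\in C^\infty(\mathbb R\times M)$. Let $u,v$ be smooth $\omega$-psh functions with $|v|\le R$ and*
$$\omega_u^n=e^{\kappa u+G(v,z)}\omega^n .$$
*Then $|u|\le C$ and $0<\omega_u\le C\omega$. The constant $C$ depends only on $(M,\omega)$, $\kappa$, $R$ and a bound for $\|G\|_{C^2([-R,R]\times M)}$.*

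*Proof.* The form $\omega_u$ is positive, since it is semipositive with positive determinant. Put $f=\kappa u+G(v,z)$. We have $f\le0$ at a maximum of $u$ and $f\ge0$ at a minimum. Hence
$$\kappa\sup|u|\le\sup|G(v,z)|, \tag{2}$$
so $u$ and $f$ are bounded.

*The barrier.* Since $\omega_u,\omega_v\ge0$, the chain rule gives a controlled constant $B>0$ such that
$$dd^cf\ge-\sigma,\qquad \sigma:=B\big(\omega+\omega_v+\sqrt{-1}\,\partial v\wedge\bar\partial v\big)\ge0 .$$
The bounded function $\psi=Be^{v+R}$ satisfies
$$dd^c\psi=e^{v+R}(\sigma-2B\omega)\ge\sigma-C\omega .$$

*The test function.* For a constant $A$ to be chosen, maximize
$$H(z,\xi)=\log\big(1+|\xi|^2_{\omega_u}\big)+\psi(z)-Au(z)$$
over all $z\in M$ and $\xi\in T^{1,0}_zM$ with $|\xi|_\omega=1$. At a maximum point $(p,\xi)$, the vector $\xi$ is an eigenvector for the largest eigenvalue of $\omega_u$ with respect to $\omega$.

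Let $g_{i\bar k}$ and $h_{i\bar k}=g_{i\bar k}+u_{i\bar k}$ be the coefficients of $\omega$ and $\omega_u$. After a linear change of coordinates in a chart of a fixed finite atlas, we have at $p$
$$g_{i\bar k}=\delta_{ik},\qquad h_{i\bar k}=\lambda_i\delta_{ik},\qquad \xi=\partial_1 .$$
The first and second derivatives of $g$ at $p$ are uniformly bounded in these coordinates. Set
$$a=g_{1\bar1}+h_{1\bar1},\qquad L=\sum_i\lambda_i^{-1}\partial_i\partial_{\bar i},\qquad \tau=\sum_i\lambda_i^{-1}.$$
Taking $\xi=\partial_1/\sqrt{g_{1\bar1}}$ near $p$ shows that $\log a-\log g_{1\bar1}+\psi-Au$ has a local maximum at $p$. We now compute at $p$, where $a=1+\lambda_1$.

*The computation.* Apply $\partial_1\partial_{\bar1}$ to $\log\det h=f+\log\det g$. This gives
$$\sum_i\frac{\partial_1\partial_{\bar1}h_{i\bar i}}{\lambda_i}-\sum_{i,k}\frac{|\partial_1h_{i\bar k}|^2}{\lambda_i\lambda_k}\ \ge\ -\sigma_{1\bar1}-C. \tag{3}$$
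Partial derivatives of $u$ commute, so
$$a_i=\partial_1h_{i\bar1}+O(1),\qquad a_{i\bar i}=\partial_1\partial_{\bar1}h_{i\bar i}+O(1),$$
where the errors involve only derivatives of $g$. The Cauchy–Schwarz inequality $\frac{|x+y|^2}{\lambda_1+1}\le\frac{|x|^2}{\lambda_1}+|y|^2$ therefore gives
$$\frac{|a_i|^2}{a}\le\frac{|\partial_1h_{i\bar1}|^2}{\lambda_1}+C. \tag{4}$$
Keeping only the terms $k=1$ of the double sum in (3), we obtain
$$a\,L\log a=\sum_i\frac1{\lambda_i}\Big(a_{i\bar i}-\frac{|a_i|^2}{a}\Big)\ge-\sigma_{1\bar1}-C-C\tau .$$
Divide by $a$, using $1/a\le1$ and $1/a\le1/\lambda_1\le\tau$. The result is
$$L\log a\ge-\frac{\sigma_{1\bar1}}{\lambda_1}-C\tau .$$
The other terms of the test function satisfy
$$L\psi\ge\frac{\sigma_{1\bar1}}{\lambda_1}-C\tau,\qquad L\log g_{1\bar1}\le C\tau,\qquad Lu=n-\tau .$$
At the maximum point we therefore have $0\ge(A-C_0)\tau-An$, with $C_0$ independent of $A$.

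Choose $A=C_0+1$. Then $\tau\le An$, and
$$\lambda_1=e^f\prod_{i\ge2}\lambda_i^{-1}\le e^f\tau^{n-1}\le C.$$
Since $\psi$ and $u$ are bounded, $\max H\le C$. Hence $\omega_u\le C\omega$ on $M$. ∎

The following consequence is due to Cherrier [Ch].

**Corollary 2.** *For $\kappa>0$ and $b\in C^\infty(M)$, there is a unique smooth $u$ with $\omega_u>0$ and $\omega_u^n=e^{\kappa u+b}\omega^n$. If $b\ge b'$, the corresponding solutions satisfy $u\le u'$.*

*Proof.* At a maximum of $u-u'$ we have $0<\omega_u\le\omega_{u'}$, so $\kappa(u-u')\le b'-b\le0$ there. This proves the last assertion and uniqueness.

For existence, consider the set of $t\in[0,1]$ for which the equation with $tb$ in place of $b$ has a smooth solution. It contains $0$. It is open by the implicit function theorem and (D), because $\operatorname{tr}_{\omega_u}dd^c-\kappa:C^{2,\alpha}\to C^{\alpha}$ is invertible. It is closed by Lemma 1 (with $v=0$ and $G=tb$), (C) and (D). ∎

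## 4. Uniqueness of bounded solutions

The next lemma is known; see [Ng] and [GL]. We give a direct proof from (B).

**Lemma 3.** *Let $\kappa>0$ and $\mu=e^b\omega^n$, with $b$ a bounded Borel function. If $u,v$ are bounded $\omega$-psh functions with $\omega_u^n=e^{\kappa u}\mu$ and $\omega_v^n=e^{\kappa v}\mu$, then $u=v$.*

Under Nie's hypothesis (N) this is immediate. The comparison principle then holds on $M$ [DK] and gives $\int_{\{u<v\}}(e^{\kappa v}-e^{\kappa u})\,d\mu\le0$. So $v\le u$ almost everywhere, hence everywhere, and we conclude by symmetry. The proof below, which does not use (N), runs the same argument in a ball on which $\omega$ is almost constant.

*Proof.* By symmetry it suffices to show that $m:=\sup(v-u)\le0$. Fix $0<\varepsilon<1/(2n)$, and put $t=1-2\varepsilon$ and $S=\sup(tv-u)$. Let $p$ be a limit point of a maximizing sequence for $tv-u$.

Choose coordinates centred at $p$ and a ball $D=\{|z|<r\}$, with $r<1$, on which $\beta=dd^c|z|^2$ satisfies $(1-\varepsilon^2)\beta\le\omega\le\beta$. On $D$ define
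$$U=|z|^2+u,\qquad V=(1-\varepsilon)|z|^2+tv-S+\varepsilon r^2/2 .$$
Then
$$dd^cV\ge t\omega_v+\varepsilon\beta,\qquad 0\le dd^cU-\omega_u\le\varepsilon^2\beta\le\varepsilon\,dd^cV. \tag{5}$$
In particular $U$ and $V$ are psh. The set
$$E=\{U<V\}=\{z\in D:\ tv-u>S+\varepsilon(|z|^2-r^2/2)\}$$
is relatively compact in $D$, and it is nonempty by the choice of $p$. It has positive volume, because an inequality between psh functions that holds almost everywhere holds everywhere. On $E$ we have $v-u\ge m-C\varepsilon$, where $C=1+4\sup|v|$.

Let $I=\int_E(dd^cU)^n$. Applying (B) to $U$ and $(1-s)U+sV$ gives
$$\int_E\big((1-s)\,dd^cU+s\,dd^cV\big)^n\le I\qquad(0\le s\le1),$$
with equality at $s=0$. Taking $s=1$ and using (5), and then differentiating at $s=0$, we get
$$t^n\int_E\omega_v^n\le I,\qquad \int_Edd^cV\wedge(dd^cU)^{n-1}\le I .$$
By (5) again,
$$(dd^cU)^n-\omega_u^n=(dd^cU-\omega_u)\wedge\sum_{k=0}^{n-1}(dd^cU)^k\wedge\omega_u^{n-1-k}\le n\varepsilon\,dd^cV\wedge(dd^cU)^{n-1}.$$
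Since $\omega_v^n=e^{\kappa(v-u)}\omega_u^n$, these inequalities give
$$\int_E\omega_u^n\ \ge\ (1-n\varepsilon)I\ \ge\ (1-n\varepsilon)\,t^n\,e^{\kappa(m-C\varepsilon)}\int_E\omega_u^n .$$
The integral is finite and positive. Cancelling it and letting $\varepsilon\to0$ gives $m\le0$. ∎

## 5. Proof of the theorem

Multiply $F(s,z)$ by a cutoff function of $s$ that equals $1$ on the range of $\phi$. This leaves (1) unchanged, so we may assume that $F$ has compact support. Put
$$\kappa=1+\sup|F|+\sup|\partial_sF|,\qquad G(s,z)=-\kappa s-F(s,z).$$
For $v\in C^\infty(M)$, let $Tv$ be the smooth $\omega$-psh solution, given by Corollary 2, of
$$\omega_{Tv}^n=e^{\kappa Tv+G(v,z)}\omega^n .$$
The function $G$ is decreasing in $s$. So Corollary 2 and (2), whose proof uses no positivity of $\omega_v$, give
$$v\le v'\ \Longrightarrow\ Tv\le Tv',\qquad\qquad \sup|Tv|\le\sup|v|+1. \tag{6}$$

**Step 1. If smooth functions $v_j$ decrease pointwise to $\phi$, then so do the $Tv_j$.**

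The $v_j$ are uniformly bounded. By (6), the $Tv_j$ decrease to a bounded $\omega$-psh function $u$. By (A) and dominated convergence,
$$\omega_u^n=e^{\kappa u}\mu,\qquad \mu:=e^{G(\phi,z)}\omega^n .$$
Equation (1) says exactly that $\omega_\phi^n=e^{\kappa\phi}\mu$. Lemma 3 gives $u=\phi$.

**Step 2. If $w$ is smooth and $|w|\le R$, then $\|T^3w\|_{C^{2,\alpha}}\le C$, where $\alpha$ and $C$ depend only on $(M,\omega)$, $F$ and $R$.**

The functions $Tw$, $T^2w$ and $T^3w$ are $\omega$-psh and bounded in absolute value by $R+3$. Lemma 1, applied with $v=Tw$ and with $v=T^2w$, gives
$$0<\omega_{T^2w}\le C\omega,\qquad 0<\omega_{T^3w}\le C\omega .$$
By (D), $T^2w$ and $T^3w$ are bounded in $C^1$. Hence so is the exponent $\kappa T^3w+G(T^2w,z)$ in the equation for $T^3w$. Now (C) gives the claim.

**Step 3. Conclusion.**

Since $\phi$ is bounded and upper semicontinuous, the continuous functions
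$$c_j(z)=\sup_{y\in M}\big(\phi(y)-j\operatorname{dist}(y,z)\big)$$
decrease to $\phi$. Choose smooth $w_j$ with $c_j+2^{-j-1}<w_j<c_j+2^{-j}$. Then $w_j\downarrow\phi$ and $|w_j|\le\sup|\phi|+1$.

Applying Step 1 three times gives $T^3w_j\downarrow\phi$. By Step 2 this sequence is bounded in $C^{2,\alpha}$, so $\phi\in C^{2,\alpha}$. Equation (1) now holds pointwise and forces $\omega_\phi>0$. By (D), $\phi$ is smooth. ∎

## References

[BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. Reine Angew. Math. 751 (2019), 27–89.

[BLZ] P. Badiane, C. H. Lu, A. Zeriahi, *Complex Monge–Ampère equations on Hermitian manifolds: from bounded to smooth solutions*, arXiv:2610.06473.

[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[Ch] P. Cherrier, *Équations de Monge–Ampère sur les variétés hermitiennes compactes*, Bull. Sci. Math. 111 (1987), 343–385.

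[DK] S. Dinew, S. Kołodziej, *Pluripotential estimates on compact Hermitian manifolds*, in Advances in Geometric Analysis, Adv. Lect. Math. 21 (2012); arXiv:0910.3937.

[GL] V. Guedj, C. H. Lu, *Quasi-plurisubharmonic envelopes 3: Solving Monge–Ampère equations on hermitian manifolds*, arXiv:2107.01938.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HMW] Z. Hou, X.-N. Ma, D. Wu, *A second order estimate for complex Hessian equations on a compact Kähler manifold*, Math. Res. Lett. 17 (2010), 547–561.

[KN] S. Kołodziej, N. C. Nguyen, *Stability and regularity of solutions of the Monge–Ampère equation on Hermitian manifolds*, Adv. Math. 346 (2019), 264–304.

[Ng] N. C. Nguyen, *The complex Monge–Ampère type equation on compact Hermitian manifolds and applications*, Adv. Math. 286 (2016), 240–285.

[Nie] X. Nie, *Regularity of a complex Monge–Ampère equation on Hermitian manifolds*, arXiv:1311.4463.

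[P] M. Păun, *Regularity properties of the degenerate Monge–Ampère equations on compact Kähler manifolds*, Chin. Ann. Math. Ser. B 29 (2008), 623–630.

[R] Y. A. Rubinstein, *Some discretizations of geometric evolution equations and the Ricci iteration on the space of Kähler metrics*, Adv. Math. 218 (2008), 1526–1565.

[ST] G. Székelyhidi, V. Tosatti, *Regularity of weak solutions of a complex Monge–Ampère equation*, Anal. PDE 4 (2011), 369–378.

[TW] V. Tosatti, B. Weinkove, *The complex Monge–Ampère equation on compact Hermitian manifolds*, J. Amer. Math. Soc. 23 (2010), 1187–1195.

[TWWY] V. Tosatti, Y. Wang, B. Weinkove, X. Yang, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry*, Calc. Var. Partial Differential Equations 54 (2015), 431–453.
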